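# Maximality of the round sphere for the isoperimetric profile: nearby metrics and convex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a metric of area $4\pi$ on $S^2$, and let $I_g(m)$ be the least perimeter of a region containing the fraction $m$ of the area. We show that the round metric is a strict local maximum of the whole profile. That is, if the conformal factor of $g$ is uniformly close to $1$ and $g$ is not round, then $I_g(m)<4\pi\sqrt{m(1-m)}$ for every $m\in(0,1)$. The neighborhood does not depend on $m$, and no derivative of the metric is controlled. For metrics of non-negative curvature, we prove the same inequality without any closeness assumption when $m$ is below a universal constant. The proof combines an exact identity for circles through three random points with moment identities of floating body type. The inequality for arbitrary metrics is not proved here.

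## Section 1. Introduction and Results.

Let $g_0$ be the standard metric on $S^2\subset\mathbb R^3$, and let $d\sigma$ be its area element divided by $4\pi$. All metrics below are smooth and have area $4\pi$. A metric is *round* if its curvature $K$ is constant. By uniformization we may write
$$
g=\rho\,g_0,\qquad \int_{S^2}\rho\,d\sigma=1 .
$$
The model for extremal problems in which only the area is prescribed is the following result [He].

**Hersch's inequality.** *The first positive eigenvalue of the Laplacian satisfies $\lambda_1(g)\le 2$, with equality only for round metrics.*

We consider the corresponding problem for the *isoperimetric profile*
$$
I_g(m)=\inf\{\operatorname{Per}_g(\Omega):\ \operatorname{Area}_g(\Omega)=4\pi m\},\qquad 0<m<1 .
$$
The problem is to decide whether
$$
I_g(m)\ \le\ I_{g_0}(m)=4\pi\sqrt{m(1-m)} . \tag{1.1}
$$
With $a=4\pi m$, this reads $I_g(m)^2\le 4\pi a-a^2$. The classical upper bound has the minimum of $K$ where (1.1) has its mean value $1$; see [BP], [MJ].

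**Curvature comparison.** *If $K\ge K_0\geq 0$, then*
$$
I_g(m)^2\ \le\ 4\pi a-K_0a^2 . \tag{1.2}
$$

For a fixed metric one has $I_g(m)^2=4\pi a-(\max K)a^2+o(a^2)$ as $a\to0$; see [Dr]. This gives (1.1) below a threshold which depends on $g$.

The published bounds that involve only the area are not sharp. Hersch's inequality and Cheeger's inequality [Ch] bound the Cheeger constant by $2\sqrt2$, whereas its round value is $1$. Other bounds of this type are proved in [Pa] and [BS]. For convex sets in the plane, the analog of (1.1) at $m=1/2$ is the fencing problem solved in [EFKNT].

**Theorem 1.** *There is a constant $\varepsilon_0>0$ such that, if $\|\rho-1\|_\infty\le\varepsilon_0$ and $g=\rho g_0$ is not round, then*
$$
I_g(m)\ <\ 4\pi\sqrt{m(1-m)} \tag{1.3}
$$
*for every $m\in(0,1)$.*

**Theorem 2.** *There are constants $m_0,\varepsilon_1>0$ with the following properties. Let $g=\rho g_0$ be a metric with $K\ge0$ which is not round.*

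*(a). Inequality (1.3) holds whenever $\min(m,1-m)\le m_0$.*

*(b). If $\|\rho-1\|_{L^1}\le\varepsilon_1$, then (1.3) holds for every $m\in(0,1)$.*

**Remarks.** 1. Theorem 1 permits arbitrarily large curvature of both signs, at every scale. So it does not follow from (1.2) or from the small-area expansion, even when $m$ is small.

2. A metric which is close to $g_0$ in a Hölder norm is isometric to one satisfying the hypothesis of Theorem 1, because uniformization depends continuously on the metric [ES]. Thus the local maximality is not restricted to conformal variations.

3. These theorems settle the local form of (1.1), and its global form for small regions on convex surfaces. They do not settle (1.1) in general.

Both theorems are deduced from a statement which involves a single scale. Since $I_g(m)=I_g(1-m)$, we assume from now on that $m\le1/2$. We define $R_0\in(0,\pi/2]$ by
$$
m=\tfrac12(1-c_0),\qquad c_0=\cos R_0,\qquad s_0=\sin R_0 .
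$$
Then $I_{g_0}(m)=2\pi s_0$. The words *cap*, *circle* and *radius* refer to $g_0$.

**Definition.** Let $\|u\|_{(m)}$ be the supremum of the mean value of $|u|$ over all circles with radius in $[R_0/2,\,3R_0/2]$.

**Theorem 3.** *There is a constant $\varepsilon_0>0$, independent of $m$, with the following property. If $\|\rho-1\|_{(m)}\le\varepsilon_0$ and $g$ is not round, then some cap has $g$-area exactly $4\pi m$ and $g$-perimeter less than $2\pi s_0$.*

Theorem 1 is an immediate consequence.

**Remark.** Some hypothesis is needed in Theorem 3. If three equal spheres are joined to a common center by long thin tubes, then every Jordan curve which bisects the area is long. A proof of (1.1) for all metrics must therefore use disconnected boundaries.

As in Pu's theorem [Pu], we average lengths over a two-parameter family of circles. Here the family consists of the circles enclosing the prescribed area, so it depends on $g$.

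The weight used for the average comes from three random points. For $n$ generic points on a sphere, the number of circles through three of them which cut off $k$ others does not depend on the configuration; see [Le], [CS], [Ar], and [WW] for the continuous setting. The resulting identity has the desired sign for all Fourier modes along the circles except the second. We control that mode with Dupin's formula for the curvature of the surface of buoyancy [Du]. Identities for the second moments of the caps then make the estimates uniform in $m$.

## Section 2. Proofs of the Theorems.

In the proof of Theorem 3 and its lemmas, $C$ denotes a constant independent of $m$, $\rho$ and $\varepsilon$. Norms without a subscript are $L^2(d\sigma)$ norms.

**Proof of Theorem 3.** Put $d\mu=\rho\,d\sigma$. For $\xi\in S^2$, let $D(\xi)$ be the cap centered at $\xi$ with $\mu(D(\xi))=m$. Its radius $R(\xi)$ is smooth, by the implicit function theorem. Write $c=\cos R$ and $s=\sin R$. The boundary of $D(\xi)$ consists of the points
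$$
x=c\,\xi+s\,e,\qquad e\in T_\xi S^2,\quad |e|=1 .
$$
We write $\langle\cdot\rangle$ for the mean value over $e$.

Choose an oriented orthonormal basis $e_1,e_2$ of $T_\xi S^2$, and set $\zeta=e\cdot(e_1+ie_2)$. Define
$$
P=\frac{\rho}{\langle\rho\rangle},\qquad a_k=\langle P\zeta^k\rangle,\qquad \beta=a_1,\qquad q=\frac{s^2\langle\rho\rangle}{s_0^2},
$$
$$
S=\langle\sqrt P\rangle^2,\qquad W=\sum_{k\ge2}\big|\langle\sqrt P\,\zeta^k\rangle\big|^2 .
$$
If $2\pi s_0\,\ell(\xi)$ denotes the $g$-length of $\partial D(\xi)$, then
$$
\ell^2=qS . \tag{2.1}
$$
Finally, let $\tau(\xi)$ be $2\pi/3$ times the expected area of a triangle whose vertices are chosen independently on the unit circle with density $P$. The normalization gives $\tau=1$ when $P=1$.

We first fix the conformal gauge, in the manner of [He]. The lemmas of this section are proved in Section 3.

**Lemma 2.1.** *Suppose $\|\rho-1\|_{(m)}\le\varepsilon$, where $\varepsilon$ is small. After pulling back $g$ by a conformal transformation of $S^2$, we have for every $\xi$*
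$$
|c-c_0|\le C\varepsilon s_0^2,\qquad |s-s_0|\le C\varepsilon s_0,\qquad
\langle|\rho-1|\rangle\le C\varepsilon,\qquad \int_{D(\xi)}|\rho-1|\,d\sigma\le C\varepsilon s_0^2, \tag{2.2}
$$
*and moreover*
$$
\int_{S^2}c(\xi)\,\xi\,d\sigma(\xi)=0 . \tag{2.3}
$$

Conformal transformations take caps to caps, so we may assume (2.2) and (2.3). In particular,
$$
|q-1|+|\beta|+\langle|P-1|\rangle\ \le\ C\varepsilon . \tag{2.4}
$$
We suppose that $\ell\ge1$ everywhere, and we will show that $\rho$ is constant.

The next two results hold for every metric.

**Proposition 2.2. (Two averaging identities.)**
$$
\int_{S^2}\langle\rho\rangle\,(1-|\beta|^2)\,d\sigma\ =\ 1\ =\ \int_{S^2}\langle\rho\rangle\,q\,\tau\,d\sigma . \tag{2.5}
$$

**Lemma 2.3. (The second mode.)**
$$
\big\|q\,(a_2-\beta^2)\big\|^2\ \le\ \tfrac32\,\big\|q\,(1-|\beta|^2)-1\big\|^2 . \tag{2.6}
$$

On each individual circle we have the following estimates.

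**Lemma 2.4.** *If (2.4) holds and $\varepsilon$ is small, then*
$$
\tau-(1-|\beta|^2)S\ \ge\ \tfrac12W-\tfrac23|a_2|^2-C|\beta|^4, \tag{2.7}
$$
$$
(1-S)^2\le C(|\beta|^4+\varepsilon W),\qquad |a_k|^2\le C(W+|\beta|^4)\quad(k\ge2). \tag{2.8}
$$

Subtract the two identities in (2.5) and use (2.1). This gives
$$
\int_{S^2}\langle\rho\rangle\Big[(1-|\beta|^2)(\ell^2-1)+q\big(\tau-(1-|\beta|^2)S\big)\Big]d\sigma=0 .
$$
The factors $\langle\rho\rangle$, $q$ and $1-|\beta|^2$ lie in $[1/2,2]$, and $\ell^2-1\ge0$. Applying first (2.7) and then (2.6), we obtain
$$
\int(\ell^2-1+W)\,d\sigma\ \le\ C\int(|a_2|^2+|\beta|^4)\,d\sigma\ \le\ C\int\big((q-1)^2+|\beta|^4\big)\,d\sigma . \tag{2.9}
$$
Now $q-1=(\ell^2-1)+q(1-S)$, and $0\le\ell^2-1\le q-1\le C\varepsilon$. Hence by (2.8),
$$
(q-1)^2\ \le\ C\varepsilon(\ell^2-1+W)+C|\beta|^4 . \tag{2.10}
$$
For small $\varepsilon$ we can insert (2.10) in (2.9) and absorb the term containing $\varepsilon$. Setting
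$$
N^2=\int_{S^2}\big((q-1)^2+W+|\beta|^4\big)\,d\sigma,
$$
we conclude that
$$
N^2\ \le\ C\int_{S^2}|\beta|^4\,d\sigma . \tag{2.11}
$$
The last ingredient is an estimate in the opposite direction.

**Proposition 2.5. (The first mode.)** *If (2.2) and (2.3) hold and $\varepsilon$ is small, then*
$$
\int_{S^2}|\beta|^4\,d\sigma\ \le\ C\varepsilon^2N^2 .
$$

Together with (2.11), this forces $N=0$ once $\varepsilon$ is smaller than a universal constant. Then $q=1$, and $S=1$ by (2.8). So $\rho$ is constant on each circle $\partial D(\xi)$, with value $s_0^2/s^2$.

We will see in (3.3) that $|\nabla R|=|\beta|$. Hence $R$ is constant. The circles cover the sphere, so $\rho$ is constant. This proves Theorem 3. $\square$

**Proof of Theorem 2.** Let $A$ be the area measure of $g$, and let $d\omega=K\,dA$ be its curvature measure. Both have total mass $4\pi$. Solving the curvature equation for $\log\rho$, we have
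$$
\rho=\lambda e^{U},\qquad U(x)=\frac1\pi\int_{S^2}\log\frac2{|x-y|}\,d\omega(y)\ \ge\ 0, \tag{2.12}
$$
where $\lambda\in(0,1]$ is a constant. Let $U^r$ be the same integral with $|x-y|$ replaced by $\max(|x-y|,r)$.

**Lemma 2.6.** *Suppose $K\ge0$ and $I_g(m)\ge2\pi s_0$. Let $E$ be a Borel set, and let $E'$ be its neighborhood of radius $2\sqrt m$ in the metric $g$. Then*
$$
(1-m)\,\omega(E)\ \le\ A(E') . \tag{2.13}
$$

**Lemma 2.7.** *Let $g_j=\rho_jg_0$ have non-negative curvature, with $\omega_j\to4\pi\sigma$ weakly. Suppose that $r_j\to0$ and that $\lambda_j\exp U_j^{r_j}\to1$ uniformly. Then the mean value of $|\rho_j-1|$ tends to $0$, uniformly over all circles of length at least $r_j$.*

We also use the following standard consequence of Jensen's inequality [BM]. Suppose $\omega_j\to\omega$ weakly and $\omega(\{x\})<2\pi$. Then for some $p>1$, the functions $e^{U_j}$ are bounded in $L^p$ on a neighborhood of $x$.

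(a). If the statement is false, there are non-round metrics $g_j$ with $K\geq 0$, and numbers $m_j\to0$, for which (1.3) fails. Put $r_j=2\sqrt{m_j}$.

Translate and dilate a stereographic coordinate $w$ so that
$$
A_j(|w|<1)=1=\sup_{w_0}A_j(|w-w_0|<1). \tag{2.14}
$$
Pass to a subsequence along which $\omega_j\to\omega$ weakly, $\lambda_j\to\lambda$, and $U_j\to U$ in $L^1$ and almost everywhere.

We first exclude concentration. Fix $w_0$. By (2.14) and the Cauchy–Schwarz inequality, some circle $|w-w_0|=t_j$ with $t_j\in(1/2,1)$ has $g_j$-length at most $2\sqrt\pi$. Its $r_j$-neighborhood is covered by $C/r_j$ geodesic balls of radius $2r_j$. Since $K\ge0$, this neighborhood has area at most $Cr_j$. Lemma 2.6 now gives
$$
\limsup_{j\to\infty}\ \omega_j(|w-w_0|<1/2)\ \le\ 1 .
$$

Thus $e^{U_j}$ is bounded in $L^1$ on the unit disc, and (2.14) implies $\lambda>0$. By Fatou's lemma, $e^U$ is integrable on the whole sphere. It follows that the mass of $\omega$ at $w=\infty$ is also less than $2\pi$.

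Consequently the functions $\rho_j$ are bounded below by a positive constant and bounded in $L^p(S^2)$ for some $p>1$. They converge in $L^1$ to $\rho=\lambda e^U$.

Because of the lower bound, a $g_j$-neighborhood of radius $r_j$ lies in a round neighborhood of radius $Cr_j$. Passing to the limit in (2.13), we get $d\omega\le4\pi\rho\,d\sigma$. The total masses agree, so these measures are equal. By elliptic regularity, $\rho g_0$ is then a smooth metric of curvature $1$. After one further fixed conformal transformation, we may assume $\rho=1$.

Let $B(x,r)=\{y:|x-y|<r\}$. For $r\ge r_j$, inequality (2.13) and the $L^p$ bound give
$$
\omega_j(B(x,r))\le 2A_j(B(x,Cr))\le Cr^\alpha,\qquad \alpha=2-2/p .
$$
Hence for $\delta>r_j$,
$$
0\ \le\ U_j^{r_j}(x)-U_j^{\delta}(x)=\frac1\pi\int_{r_j}^{\delta}\omega_j(B(x,r))\,\frac{dr}r\ \le\ C\delta^\alpha .
$$
For fixed $\delta$, the functions $\lambda_j\exp U_j^\delta$ converge uniformly to a constant, and this constant tends to $1$ as $\delta\to0$. Therefore Lemma 2.7 applies.

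Since $r_j=2\sin(R_0/2)$, every circle in the definition of $\|\cdot\|_{(m_j)}$ has length at least $r_j$. So $\|\rho_j-1\|_{(m_j)}\to0$, which contradicts Theorem 3.

(b). If the statement is false, there are non-round metrics with $K\geq0$ and $\rho_j\to1$ in $L^1$, for which (1.3) fails at some $m_j\le1/2$. By (a), $m_j\ge m_0$.

By (2.12), any weak limit of $\omega_j$ has constant potential. Hence $\omega_j\to4\pi\sigma$. As above, for fixed $\delta$ the functions $\lambda_j\exp U_j^\delta$ converge uniformly to a constant which tends to $1$ as $\delta\to0$.

The hypothesis of Lemma 2.7 is therefore satisfied by some sequence $r_j$ tending slowly to $0$. Since $m_j\ge m_0$, we again get $\|\rho_j-1\|_{(m_j)}\to0$, contradicting Theorem 3. $\square$

## Section 3. Proofs of the auxiliary results.

**Proof of Lemma 2.1.** Note that $s_0\le R_0\le\frac\pi2s_0$.

Suppose the mean value of $|u|$ is at most $\delta$ on every circle of radius $R_0$. Let $D$ be a cap of radius at most $5R_0/4$. Integrate this bound over all centers within distance $R_0$ of $D$. By Fubini's theorem,
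$$
\int_D|u|\,d\sigma\le C\delta s_0^2 . \tag{3.1}
$$

For small $b\in\mathbb R^3$, let $\phi_b$ be the time-one flow of the conformal vector field $\nabla(b\cdot x)$. Its Jacobian is $J_b=1-2b\cdot x+O(|b|^2)$. Set $\rho_b=(\rho\circ\phi_b)J_b$.

A circle with radius in $[3R_0/4,5R_0/4]$ is mapped by $\phi_b$ to one with radius in $[R_0/2,3R_0/2]$. On each circle of the first kind, therefore, the mean value of $|\rho_b-1+2b\cdot x|$ is at most $C(\varepsilon+|b|^2)$.

A cap of radius $R$ has $\sigma$-measure $(1-\cos R)/2$. So (3.1) shows that the radius function of $\rho_b$ satisfies $|R-R_0|\le C(\varepsilon+|b|)s_0$. It also shows that (2.2) holds with $\varepsilon+|b|$ in place of $\varepsilon$.

Using $\int_{D(\xi)}x\,d\sigma=s^2\xi/4$, we can now write the equation $\int_{D(\xi)}\rho_b\,d\sigma=m$ as
$$
c(\xi)-c_0=-s_0^2\,\big(b\cdot\xi+O(\varepsilon+|b|^2)\big).
$$
Hence
$$
\int c\,\xi\,d\sigma=-\tfrac13s_0^2\,\big(b+O(\varepsilon+|b|^2)\big).
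$$
This is a continuous vector field in $b$. It points inward on the sphere $|b|=C_1\varepsilon$ if $C_1$ is a large constant and $\varepsilon$ is small. By Brouwer's theorem, it vanishes at some $b$ with $|b|<C_1\varepsilon$. $\square$

**Differentiation with respect to the center.** We use the calculus of spin-weighted functions [GMNRS]. Put $\mathbf n=e_1+ie_2$. A function of the frame $(\xi,e_1,e_2)$ has *spin* $k$ if it is multiplied by $e^{ik\theta}$ when $\mathbf n$ is multiplied by $e^{i\theta}$. For example, $a_k$ has spin $k$.

Let $\nabla_j$ denote differentiation along $e_j$, with the frame moved by parallel transport. Set
$$
\partial=\nabla_1+i\nabla_2,\qquad \bar\partial=\nabla_1-i\nabla_2 .
$$
These operators raise and lower the spin by one, and $\partial^*=-\bar\partial$.

Let $\mathcal H_l$ be the space of complex spherical harmonics of degree $l$. For $k\ge0$, the functions of spin $k$ form the orthogonal sum of the spaces $\partial^k\mathcal H_l$ with $l\ge k$. We call $l$ the degree, and we have
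$$
-\bar\partial\partial=l(l+1)-k(k+1)\ \text{ on }\partial^k\mathcal H_l,\qquad
\|\bar\partial F\|^2=\|\partial F\|^2+2k\|F\|^2 . \tag{3.2}
$$

For fixed $x\in S^2$, the functions $t=x\cdot\xi$ and $z=x\cdot\mathbf n$ satisfy
$$
\partial t=z,\qquad \partial z=0,\qquad \bar\partial z=-2t .
$$
On $\partial D(\xi)$ they take the values $t=c$ and $z=s\zeta$.

When $\xi$ moves with velocity $v$, the boundary of $D(\xi)$ moves with outward normal velocity $v\cdot(e+\nabla R)$. Since $\mu(D(\xi))$ is constant, $\nabla R=-\langle Pe\rangle$. In other words,
$$
\partial R=-\beta,\qquad \partial c=s\beta . \tag{3.3}
$$

For a polynomial $\chi(t,z)$, define the moment
$$
[\chi]=\frac2{s_0^2}\int_{D(\xi)}\chi\,d\mu .
$$
The same computation of the normal velocity gives
$$
\partial[\chi]=[\partial\chi]+\frac qs\big\langle P\chi\,(\zeta-\beta)\big\rangle,\qquad
\bar\partial[\chi]=[\bar\partial\chi]+\frac qs\big\langle P\chi\,(\bar\zeta-\bar\beta)\big\rangle . \tag{3.4}
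$$

**Proof of Proposition 2.2.** Consider the map of the unit tangent bundle which moves $(\xi,e)$ along the geodesic flow for time $R(\xi)$. Its Jacobian with respect to Liouville measure is $1+e\cdot\nabla R$. It is homotopic to the identity, so it has degree one. Hence
$$
1=\int\rho\,d\sigma=\int\big\langle\rho\,(1+e\cdot\nabla R)\big\rangle\,d\sigma=\int\langle\rho\rangle(1-|\beta|^2)\,d\sigma .
$$
This is the first identity.

For the second, choose three independent points with law $\mu$. By tossing a fair coin, choose one of the two caps bounded by the circle through them. Let $X$ be the $\mu$-measure of this cap.

The convex hull of $n\ge4$ independent points with law $\mu$ is almost surely a simplicial polytope with $n$ vertices. By Euler's formula it has $2n-4$ faces. A triple spans a face exactly when all the other points lie in one of its two caps. Therefore
$$
2\binom n3\,\mathbb E\,X^{n-3}=2n-4 .
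$$
So the moments of $X$ do not depend on $\rho$. Since $0\le X\le1$, neither does its law.

We now compute the density of $X$. Parametrize a triple together with a chosen cap by the center $\xi$, the height $c\in(-1,1)$, and three angles on the boundary circle.

In cylindrical coordinates about a fixed center, the area element is $dt\,d\theta$. A variation $(\delta c,\delta\xi)$ changes the height of the boundary point in direction $e$ by $\delta c-s\,e\cdot\delta\xi$. The Jacobian of the parametrization is therefore $2s^2$ times the area of the triangle formed by the three directions $e$.

For fixed $\xi$, we also have $|dX/dc|=\langle\rho\rangle/2$. Consequently the density of $X$ at $m$ is a universal constant times
$$
\int_{S^2}s^2\,\langle\rho\rangle^2\,\tau\,d\sigma .
$$
This expression is continuous in $m$, so it equals its value for $\rho=1$, which is $s_0^2$. This is the second identity. $\square$

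**Proof of Lemma 2.3.** Let $H=[t]$. By (3.4), $\partial H=[z]$. Differentiating again, we obtain Dupin's formulas in the form
$$
\partial^2H=q(a_2-\beta^2),\qquad (\bar\partial\partial+2)H=q(1-|\beta|^2).
$$
Let $H_l$ be the component of $H$ of degree $l$, and put $\Lambda_l=l(l+1)$. By (3.2),
$$
\|\partial^2H\|^2=\sum_{l\ge2}\Lambda_l(\Lambda_l-2)\|H_l\|^2\le\frac32\sum_{l\ge2}(\Lambda_l-2)^2\|H_l\|^2\le\frac32\big\|(\bar\partial\partial+2)H-1\big\|^2 .\qquad\square
$$

**Proof of Lemma 2.4.** We use the following formula, which is proved in the Appendix:
$$
\tau=1-\frac32|a_1|^2-2\sum_{k\ge2}\frac{|a_k|^2}{k^2-1}+2\operatorname{Re}\sum_{k\ge1}\frac{\bar a_1\bar a_ka_{k+1}}{k(k+1)} . \tag{3.5}
$$

Let $f=\sqrt P$ and $f_k=\langle f\zeta^k\rangle$. Set
$$
v=1-S=\langle(f-f_0)^2\rangle=2|f_1|^2+2W .
$$
Then $v\le\langle(f-1)^2\rangle\le\langle|P-1|\rangle\le C\varepsilon$. For $k\ge1$,
$$
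a_k=2f_0f_k+d_k,\qquad d_k=\langle(f-f_0)^2\zeta^k\rangle,\qquad |d_k|\le v . \tag{3.6}
$$

The case $k=1$ gives $|f_1|^2\le C(|\beta|^2+v^2)$. Since $v$ is small, it follows that $v\le C(|\beta|^2+W)$, and so
$$
v^2\le C(|\beta|^4+\varepsilon W). \tag{3.7}
$$
For $k\ge2$ we have $|a_k|\le2\sqrt W+v$. These estimates prove (2.8).

To prove (2.7), write $\mathcal E=v\sqrt W+v^2$. The square of the first harmonic of $f$ has no first harmonic. Hence $|d_1|\le C(|f_1|\sqrt W+W)$, and (3.6) gives $|\beta|^2=4|f_1|^2+O(\mathcal E)$. Therefore
$$
(1-|\beta|^2)S=1-\tfrac32|\beta|^2-2W+O(\mathcal E).
$$

Each product $|a_1a_ka_{k+1}|$ with $k\geq1$ is at most $Cv(\sqrt W+v)$. So the last sum in (3.5) is $O(\mathcal E)$. For $k\ge3$ we have $|a_k|^2\le4|f_k|^2+C\mathcal E$ and $2/(k^2-1)\le1/4$. It follows that
$$
\tau\ \ge\ 1-\tfrac32|\beta|^2-\tfrac23|a_2|^2-W-C\mathcal E .
$$

Subtracting, and using $C\mathcal E\le\frac14W+C'v^2$, we get
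$$
\tau-(1-|\beta|^2)S\ \ge\ \tfrac34W-\tfrac23|a_2|^2-C'v^2 .
$$
Now (3.7) gives (2.7). $\square$

**Proof of Proposition 2.5.** We will write $\partial c=s\beta$ as the sum of a term whose derivative is controlled by $N$ and a term which is itself controlled by $s_0N$.

Let $M=[z^2]$ and $G=[tz]$. By (3.4),
$$
\begin{aligned}
\partial M&=sq\,(a_3-\beta a_2),\\
\bar\partial M&=-4G+sq\,(\beta-\bar\beta a_2),\\
\partial G&=M+cq\,(a_2-\beta^2).
\end{aligned} \tag{3.8}
$$
The functions $z^2$ and $tz$ have zero integral over $D(\xi)$ with respect to $\sigma$, and $|z|\le Cs_0$ on $D(\xi)$. Hence (2.2) gives
$$
\|M\|_\infty\le C\varepsilon s_0^2,\qquad \|G\|_\infty\le C\varepsilon s_0 . \tag{3.9}
$$

The degree $2$ component of $M$ equals $\partial^2Y$ for some $Y\in\mathcal H_2$. By (3.2), we have $\partial^3Y=0$ and $\bar\partial\partial^2Y=-4\partial Y$. So (3.8) remains true if we replace $M$ by $M-\partial^2Y$ and $G$ by $G-\partial Y$. The bounds (3.9) also remain true, because $\mathcal H_2$ is finite dimensional. We make this replacement.

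Now $M$ has only components of degree at least $3$. By (3.2), the first equation of (3.8), and (2.8),
$$
\|M\|+\|\bar\partial M\|\ \le\ C\|\partial M\|\ \le\ Cs_0N . \tag{3.10}
$$

Define $h$ by
$$
\partial c=4G+h . \tag{3.11}
$$
By (3.3) and the second equation of (3.8),
$$
h=\bar\partial M-s(q-1)\beta+sq\,\bar\beta a_2 .
$$
This formula bounds $h$ in $L^2$, while (3.11), (2.4) and (3.9) bound it pointwise:
$$
\|h\|\le Cs_0N,\qquad \|h\|_\infty\le C\varepsilon s_0 . \tag{3.12}
$$

The third equation of (3.8), with (3.10) and (2.8), gives $\|\partial G\|\le CN$. By (3.2), this controls the components of $G$ of degree at least $2$. By (2.3), $\partial c$ has no component of degree $1$, so the degree $1$ component of $G$ is that of $-h/4$. Thus $\|G\|\le CN$, and (3.2) yields
$$
\|\partial G\|+\|\bar\partial G\|\le CN . \tag{3.13}
$$

Pair (3.11) with $|G|^2G$, and integrate by parts in the term $\partial c=\partial(c-c_0)$. Using (2.2), (3.9), (3.12) and (3.13), we find
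$$
4\|G\|_4^4\ \le\ C\int|c-c_0|\,|G|^2\big(|\partial G|+|\bar\partial G|\big)\,d\sigma+\int|G|^3|h|\,d\sigma\ \le\ C\varepsilon s_0^2\,N\,\|G\|_4^2 .
$$
Hence $\|G\|_4^2\le C\varepsilon s_0^2N$. We also have $\|h\|_4^2\le\|h\|_\infty\|h\|\le C\varepsilon s_0^2N$.

Since $s\beta=4G+h$ and $s\ge s_0/2$, the powers of $s_0$ cancel. We obtain $\|\beta\|_4^2\le C\varepsilon N$. $\square$

**Proof of Lemma 2.6.** In this proof, balls and distances refer to $g$. Fix a point $x$. Let $B_r$ be the ball of radius $r$ about $x$, let $V(r)$ be its area, and let $L(r)$ be the right derivative of $V$.

Since $K\ge0$, the Bishop–Gromov comparison shows that $L(r)/r$ is non-increasing and at most $2\pi$. We also use the Fiala–Hartman inequality [Fi], [Ha]. It states that, as long as $B_r$ does not exhaust the surface,
$$
L'(r)\le2\pi-\omega(B_r)
$$
in the sense of distributions.

Put $a=4\pi m$, and choose $r_1$ with $V(r_1)=a$. By the coarea formula and lower semicontinuity, the perimeter of $B_{r_1}$ is at most $L(r_1)$. Therefore
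$$
4\pi a-a^2\ \le\ L(r_1)^2\ \le\ 4\pi a-2\int_0^{r_1}\omega(B_r)\,dV(r).
$$
Let $k(x,y)=\big(a-\pi d(x,y)^2\big)_+$. Since $V(r)\le\pi r^2$, the last inequality implies
$$
\int k(x,y)\,d\omega(y)\ \le\ \frac{a^2}2 . \tag{3.14}
$$

The monotonicity of $L(r)/r$ gives $a\ge r_1L(r_1)/2$. So for $r\le r_1$,
$$
\frac{L(r)}r\ \ge\ \frac{L(r_1)}{r_1}\ \ge\ \frac{L(r_1)^2}{2a}\ \ge\ 2\pi(1-m).
$$
Since $r_1\ge\sqrt{a/\pi}$, it follows that
$$
\int k(x,y)\,dA(y)\ \ge\ (1-m)\frac{a^2}2 . \tag{3.15}
$$

The kernel $k$ is symmetric and vanishes when $d(x,y)\ge2\sqrt m$. Both (3.14) and (3.15) hold for every $x$. Hence
$$
(1-m)\frac{a^2}2\,\omega(E)\ \le\ \int_E\int_{E'}k(x,y)\,dA(x)\,d\omega(y)\ \le\ \frac{a^2}2\,A(E').\qquad\square
$$

**Proof of Lemma 2.7.** Put
$$
T_j(x)=U_j(x)-U_j^{r_j}(x)=\frac1\pi\int\log^+\frac{r_j}{|x-y|}\,d\omega_j(y)\ \ge\ 0 .
$$
It suffices to show that the mean value of $e^{T_j}$ over the circles in question tends to $1$ uniformly. Each such circle can be cut into arcs with lengths in $[r_j,2r_j]$.

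On one of these arcs, $T_j$ depends only on the restriction of $\omega_j$ to a ball of radius $3r_j$. The weak limit of $\omega_j$ has no atoms, so all such balls have mass at most $\pi\eta_j$, where $\eta_j\to0$. By Jensen's inequality, on this arc $e^{T_j(x)}$ is bounded by an average over $y$ of the functions
$$
\max\big(1,\ r_j/|x-y|\big)^{\eta_j}.
$$

A circle meets a ball of radius $\delta$ in a set of length at most $C\delta$. So each of these functions has mean value on the arc at most
$$
1+C\int_1^\infty u^{-1/\eta_j}\,du\ =\ 1+O(\eta_j).\qquad\square
$$

## Appendix.

We prove (3.5). Let $\theta_1,\theta_2,\theta_3$ be independent angles with law $P\,d\theta/2\pi$, so that $a_k=\mathbb E\,e^{ik\theta_1}$. The signed area of the corresponding triangle is
$$
\tfrac12\big(\sin(\theta_2-\theta_1)+\sin(\theta_3-\theta_2)+\sin(\theta_1-\theta_3)\big).
$$

Let $u\in[0,2\pi)$ be the length of the counterclockwise arc from $\theta_1$ to $\theta_2$, and let $\Pi$ be the probability of that arc. The signed area is negative exactly when $\theta_3$ lies in the arc. By cyclic symmetry, the expected area is $\frac32\mathbb E[(1-2\Pi)\sin u]$. Since $\mathbb E\sin u=0$, we obtain
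$$
\tau=-\mathbb E\,[\,2\pi\Pi\sin u\,].
$$

Now
$$
2\pi\Pi=u+\Phi(\theta_2)-\Phi(\theta_1),\qquad \Phi(\theta)=\sum_{k\ne0}\frac{\bar a_ke^{ik\theta}}{ik}.
$$
Therefore
$$
\tau=\mathbb E[-u\sin u]-2\operatorname{Im}\Big(\bar a_1\,\mathbb E\big[\Phi(\theta_2)e^{i\theta_2}\big]\Big). \tag{A.1}
$$

For the first term we use $\mathbb E\cos ku=|a_k|^2$ and the Fourier series
$$
-u\sin u=1+\frac12\cos u-2\sum_{k\ge2}\frac{\cos ku}{k^2-1},\qquad 0\le u\le2\pi .
$$
For the second term, we pair the indices $k$ and $-k-1$ to get
$$
i\,\mathbb E\big[\Phi(\theta_2)e^{i\theta_2}\big]=\sum_{k\ne0}\frac{\bar a_ka_{k+1}}k=-a_1+\sum_{k\ge1}\frac{\bar a_ka_{k+1}}{k(k+1)} .
$$
Substituting both expressions in (A.1) gives (3.5).
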